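\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\OH}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\BBox}{\hspace{1mm}\vrule height6pt width5.5pt depth0pt\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{Discrete and smooth orthogonal systems:\\ the optimal order of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

The coordinate surfaces of a triply orthogonal system meet along their curvature lines. This theorem of Dupin led Bobenko \cite{Bob} to discretize such systems by lattices whose elementary quadrilaterals are inscribed in circles. Cie\'sli\'nski, Doliwa and Santini \cite{CDS} extended the definition to all dimensions. They showed, using Miquel's theorem, that such a lattice is determined by its coordinate planes.

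Convergence of the discrete theory to the smooth one was established by Bobenko, Matthes and Suris \cite{BMS}. On a sufficiently small box they approximate an orthogonal system, with all its derivatives, up to an error $O(\eps)$, where $\eps$ is the mesh size. The same order appears in \cite{BS}, and the result is applied to cyclidic nets in \cite{BH}. For a single surface in $\rz^3$, away from umbilics, Bobenko and Tsarev \cite{BT} improved the error in the positions of the vertices to $O(\eps^2)$. We know of no second order result for systems of dimension three or more, and of no global lower bound that applies to all discrete systems. In this paper we determine the optimal order.

Throughout, $2\le m\le N$, $B=[0,r_1]\times\dots\times[0,r_m]$, and $x:B\to\rz^N$ is an {\em orthogonal system}: $x$ is smooth, $\partial_ix\ne0$, and
\[
\partial_ix\cdot\partial_jx=0,\qquad
\partial_i\partial_jx\in{\rm span}(\partial_ix,\partial_jx)\qquad(i\ne j).
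\]
We write $\PP_{ij}$ for the part of $B$ in the $(i,j)$ coordinate plane. A {\em grid} is a product $G=G_1\times\dots\times G_m$ of finite sets with $0\in G_i\subset[0,r_i]$. Its mesh size $\eps$ is its largest step, and we require $\max G_i>r_i-\eps$. The uniform grid is $B^\eps=B\cap(\eps\gz)^m$. A map $y:G\to\rz^N$ is a {\em discrete orthogonal system} if the vertices of each elementary quadrilateral are concircular. Lines count as circles, and vertices may coincide. Finally, $\|u\|_\ell$ is the maximum over the grid of $u$ and its difference quotients of order at most $\ell$.

\begin{thm}\label{thm:main}
Let $x:B\to\rz^3$ be a triply orthogonal system on a box of any size.
\begin{enumerate}
\item For small $\eps$ there are discrete orthogonal systems $x^\eps:B^\eps\to\rz^3$, computed from the three surfaces $x|_{\PP_{ij}}$, such that
\[
\|x^\eps-x\|_\ell\le C_\ell\,\eps^2\qquad\mbox{for every }\ell\ge0.
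\]
\item Let these three surfaces be umbilic free, as in \cite{BMS}. Then there are two possibilities. Either all coordinate lines of $x$ are arcs of circles or lines, and the restriction of $x$ to any grid is itself a discrete orthogonal system. Or there is $c>0$ such that, for small $\eps$, {\em every} discrete orthogonal system $y$ on $B^\eps$ satisfies
\[
\|y-x\|_0\ge c\,\eps^2.
\]
\end{enumerate}
\end{thm}

The exceptional systems are the Dupin cyclidic ones, for which see \cite{Sze,MHK}. Theorem \ref{thm:main} follows from two more general results. The first needs no assumption on the dimensions or on umbilics. In Definition \ref{dfn:p} we attach to $x$ a number $p\in\{2,4,6,\dots,\infty\}$. It is read off a Taylor expansion, and is the order to which $x|_{B^\eps}$ fails to be circular.

\begin{thm}\label{thm:uniform}
{\bf (exact order on uniform grids).}
\begin{enumerate}
\item For each integer $q$ with $2\le q\le p$ there are, for small $\eps$, discrete orthogonal systems $x^\eps$ on $B^\eps$ with $\|x^\eps-x\|_\ell\le C_\ell\,\eps^q$ for every $\ell$.
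\item If $p<\infty$, there is $c>0$ such that, for small $\eps$, every discrete orthogonal system $y$ on $B^\eps$ satisfies $\|y-x\|_0\ge c\,\eps^p$.
\end{enumerate}
\end{thm}

The second result shows what happens if one is free to choose which coordinate surfaces are approximated.

\begin{thm}\label{thm:grids}
{\bf (arbitrary grids).}
\begin{enumerate}
\item Every grid of small mesh size $\eps$ carries a discrete orthogonal system $y$ with $\|y-x\|_1\le C\eps^2$. The constant depends only on $x$.
\item Let the surfaces $x|_{\PP_{ij}}$ be umbilic free. Then either the restriction of $x$ to any grid is a discrete orthogonal system, or the following holds with positive constants $c,c_\Lambda$ independent of the grid. If $\eps$ is small, every discrete orthogonal system $y$ on $G$ satisfies
\[
\begin{array}{ll}
\|y-x\|_1\ge c\,n^{-2}&\mbox{if $G$ has at most $n$ steps in each direction},\\[1mm]
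\|y-x\|_0\ge c_\Lambda\,\eps^2&\mbox{if all steps of $G$ are at least $\eps/\Lambda$}.
\end{array}
\]
\end{enumerate}
\end{thm}

Some comments on the scope of these statements:
\begin{itemize}
\item The assumption on umbilics in Theorems \ref{thm:main} and \ref{thm:grids} cannot be omitted. Neither can the assumption on the steps in the last estimate. Examples are given in Sect.~\ref{sect:examples}.
\item Unlike \cite{BT}, we do not require the vertices to lie on the given surfaces. The Ribaucour transformations considered in \cite{BMS} are not treated here.
\end{itemize}

From \cite{BMS} we take the plan of constructing the coordinate planes first and filling in the box by a discrete conjugate net. The new ingredients are a symmetric hyperbolic system for the planes, and a cancellation which excludes that oscillations on the scale of the grid improve the approximation.

Sect.~\ref{sect:stab} contains a stability lemma for hyperbolic difference equations. In Sect.~\ref{sect:os} we study the restriction of a smooth system to a grid. The upper bounds are proved in Sect.~\ref{sect:upper}, and the lower bounds in Sect.~\ref{sect:lower}.

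\section{The stability lemma}\label{sect:stab}

\subsection{Notations}

Let $\eps_i=\eps_i(\xi_i)$ be the step from $\xi\in G$ to the next vertex in direction $i$, let $\tau_i$ be the corresponding shift, and put
\[
\delta_i=(\tau_i-1)/\eps_i,\qquad\mu_i=(\tau_i+1)/2.
\]
Operators belonging to different directions commute, and
\begin{equation}\label{leibniz}
\delta_i(uv)=\delta_iu\,\mu_iv+\mu_iu\,\delta_iv,\qquad
\mu_i(uv)=\mu_iu\,\mu_iv+\frac{\eps_i^2}{4}\,\delta_iu\,\delta_iv.
\end{equation}
A function {\em of type} $T\subset\{1,\dots,m\}$ lives on the cells of $G$ spanned by the directions in $T$. A cell is labelled by its lowest vertex. For $i\notin T$, the operators $\tau_i,\delta_i,\mu_i$ produce functions of type $T\cup\{i\}$.

We treat two settings at once.
\begin{itemize}
\item[(A)] $G$ is arbitrary and $\rho=\eps^2$. A multi-index $\alpha$ is {\em admissible} for type $T$ if $\alpha\in\{0,1\}^m$ and $\alpha_i=0$ for $i\in T$.
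\item[(U)] $G=B^\eps$ and $\rho=\eps^q$ with $q\ge2$. All multi-indices are admissible.
\end{itemize}
We write $u=\OH(\sigma)$ if $\sup|\delta^\alpha u|\le C_\alpha\sigma$ for all admissible $\alpha$, with constants independent of the grid. The ordinary $O(\sigma)$ refers to the supremum of $|u|$ alone. The class $\OH(\sigma)$ is preserved by $\tau_i,\delta_i,\mu_i$ with $i\notin T$, and by multiplication with $\OH(1)$. A smooth function of $\OH(1)$ arguments, ranging in a compact subset of its domain, is $\OH(1)$. It changes by $\OH(\rho)$ if the arguments change by $\OH(\rho)$.

\subsection{Hyperbolic equations}

Consider unknowns $u_k$ of types $S_k$ and equations
\begin{equation}\label{hyp}
\delta_ju_k=f_{k,j}(u,\theta),\qquad j\notin S_k.
\end{equation}
Here $\theta=\OH(1)$ collects given coefficients, including the steps. The function $f_{k,j}$ involves only quantities whose types are contained in $S_k\cup\{j\}$. The system is {\em consistent} if $\delta_if_{k,j}=\delta_jf_{k,i}$ by virtue of the equations. {\em Goursat data} prescribe $u_k$ on the cells with $\xi_j=0$ for all $j\notin S_k$.

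The following lemma is a variant of the Gronwall estimates of \cite{BMS2}. We compare with a given approximate solution, so no smallness of the box is needed.

\begin{lem}\label{lem:stab}
Let $\tilde u=\OH(1)$ satisfy (\ref{hyp}) up to $\OH(\rho)$. Suppose that, in a neighbourhood of fixed radius of the values of $(\tilde u,\theta)$, the system is consistent and each derivative of $f_{k,j}$ is bounded independently of the grid. Then, for small $\eps$, the Goursat problem with data $\tilde u+\OH(\rho)$ has a solution $u$ on all of $G$, and $u=\tilde u+\OH(\rho)$.
\end{lem}
{\bf Proof.} Construct $u$ by induction on $|\xi|=\xi_1+\dots+\xi_m$. By consistency, a new value does not depend on the equation used to compute it. Put $e=u-\tilde u$. As long as $u$ stays in the neighbourhood,
\begin{equation}\label{gron}
|\delta_je_k|\le L\big(\max\nolimits_l|e_l|+\rho\big).
\end{equation}
By induction, $|e_k(\xi)|+\rho\le C\rho\exp(L|\xi|)$. So $u$ never leaves the neighbourhood, and $e=O(\rho)$.

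Suppose that the admissible differences of $e$ of order less than $\ell$ are $O(\rho)$, and let $|\alpha|=\ell$. If $\alpha_j>0$ for some $j\notin S_k$, the equation for $\delta_ju_k$ reduces the bound for $\delta^\alpha e_k$ to the induction hypothesis. In setting (A) there is no other case.

In setting (U), the differences of $e$ of order $\ell$ are $O(\rho/\eps)=O(1)$. Hence $\delta_je_k=\sum_lM_{k,j,l}\,e_l+\OH(\rho)$, where the coefficients, being mean values of derivatives of $f_{k,j}$, have bounded differences up to order $\ell$. Applying $\delta^\alpha$ gives (\ref{gron}) for $\delta^\alpha e$ in place of $e$. The same induction yields $\delta^\alpha e=O(\rho)$. \BBox

Our equations will be given implicitly, as $\Phi(z,u,\theta)=0$, where $z$ is the vector of unknown difference quotients on a cell. The function $\Phi$ will be smooth and, at zero steps, affine in $z$ with invertible linear part. For small $\eps$ the implicit function theorem then gives the form (\ref{hyp}). It also shows that $\OH(1)$ quantities with $\Phi=\OH(\rho)$ satisfy (\ref{hyp}) up to $\OH(\rho)$.

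\section{Orthogonal systems}\label{sect:os}

\subsection{Basic formulas}

Put $h_i=|\partial_ix|$ and $v_i=\partial_ix/h_i$. For $i\ne j$ there are functions $c_{ij},\kappa_{ij}$ with
\begin{equation}\label{smooth}
\partial_i\partial_jx=c_{ji}\partial_ix+c_{ij}\partial_jx,\qquad
\partial_jv_i=\kappa_{ij}\partial_jx,
\end{equation}
namely $c_{ij}=\partial_ih_j/h_j=h_i\kappa_{ij}$. Define $g_{ij}=\partial_i\kappa_{ji}$. Then
\begin{equation}\label{laplinv}
\partial_ic_{ji}-c_{ij}c_{ji}=h_jg_{ij}.
\end{equation}
If $m=N$, the curvature vector of the $i$-th coordinate line is $-\sum_{j\ne i}\kappa_{ji}v_j$. The normal part of its $\xi_i$-derivative is $-\sum_{j\ne i}g_{ij}v_j$. So in this case all $g_{ij}$ vanish if and only if all coordinate lines are arcs of circles or lines.

We use the lift $\hat y=(y,|y|^2)\in\rz^{N+1}$. Four points are concircular if and only if their lifts are coplanar. By orthogonality, $\hat x$ satisfies the first equation in (\ref{smooth}) with the same coefficients.

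\subsection{The defect of a sampled system}

Take a small parameter rectangle with centre $\xi$ and sides $a,b$ in the directions $i,j$. Let $R_{ij}(\xi,a,b)$ be the component of $\delta_i\delta_j\hat x$ orthogonal to $\mu_j\delta_i\hat x$ and $\mu_i\delta_j\hat x$. It vanishes exactly when the images of the four corners are concircular. Extend $x$ smoothly beyond $B$. Then $R_{ij}$ is smooth, even in $a$ and in $b$, and $R_{ij}(\xi,0,0)=0$ for $\xi\in B$.

\begin{dfn}\label{dfn:p}
The number $p$ is the least exponent such that, for some $i\ne j$, the coefficient of $\eps^p$ in the Taylor series of $R_{ij}(\xi,\eps,\eps)$ does not vanish identically on $B$. If there is no such exponent, $p=\infty$.
\end{dfn}

The leading term in the next lemma is the analogue, for $\hat x$, of the planarity defect computed in \cite{BT}.

\begin{lem}\label{lem:defect}
Let $\perp$ denote the component orthogonal to $\partial_i\hat x,\partial_j\hat x$. Then
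\[
R_{ij}=a^2\Omega_{ij}+b^2\Omega_{ji}+O\big((a^2+b^2)^2\big),\qquad
\Omega_{ij}=\tfrac1{12}\,h_jg_{ij}\,(\partial_i^2\hat x)^\perp.
\]
The vectors $(\partial_i^2\hat x)^\perp$ and $(\partial_j^2\hat x)^\perp$ are non-zero. They are independent at the non-umbilic points of the $(i,j)$ coordinate surfaces. If $g_{ji}=0$ near $\xi$, then $R_{ij}(\xi,0,b)=0$ for small $b$.
\end{lem}
{\bf Proof.} Let $(i,j)=(1,2)$. The expression $\delta_1\delta_2\hat x-c_{21}\mu_2\delta_1\hat x-c_{12}\mu_1\delta_2\hat x$, with $c_{21},c_{12}$ taken at the centre, vanishes at $a=b=0$. Its coefficient of $a^2$ is
\[
\tfrac1{24}\big(\partial_1^3\partial_2\hat x-c_{21}\partial_1^3\hat x-3c_{12}\partial_1^2\partial_2\hat x\big).
\]
Modulo $\partial_1\hat x,\partial_2\hat x$, differentiation of (\ref{smooth}) gives
\[
\partial_1^2\partial_2\hat x\equiv c_{21}\partial_1^2\hat x,\qquad
\partial_1^3\partial_2\hat x\equiv c_{21}\partial_1^3\hat x+(2\partial_1c_{21}+c_{12}c_{21})\partial_1^2\hat x.
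\]
With (\ref{laplinv}) and symmetry, this proves the expansion.

The isomorphism $(z,s)\mapsto(z,s-2x\cdot z)$ sends $\partial_i\hat x$ to $(\partial_ix,0)$ and $\partial_i^2\hat x$ to $(\partial_i^2x,2h_i^2)$. Modulo the tangent plane, the latter is $h_i^2(n_i,2)$, where $n_i$ is the principal curvature normal. Umbilics are the points where $n_1=n_2$, so the second claim follows.

Finally, $\hat v=h_1^{-1}\partial_1\hat x=(v_1,2x\cdot v_1)$ satisfies $\partial_2\hat v=\kappa_{12}\partial_2\hat x$. If $g_{21}=0$, this integrates to $\delta_2(h_1^{-1}\partial_1\hat x)=\kappa_{12}\delta_2\hat x$. By (\ref{leibniz}), $R_{12}(\xi,0,b)=0$. \BBox

The surfaces arising in the next lemma are the multi-circular nets of \cite{BPR}.

\begin{lem}\label{lem:exact}
If $g_{ij}=0$ on $\PP_{ij}$ for all $i\ne j$, then all $g_{ij}$ vanish on $B$, and the restriction of $x$ to any grid is a discrete orthogonal system.
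\end{lem}
{\bf Proof.} For distinct $i,j,k$, the identity $\partial_k\partial_iv_j=\partial_i\partial_kv_j$ gives $\partial_k\kappa_{ji}=c_{ki}(\kappa_{jk}-\kappa_{ji})$. Differentiating in $\xi_i$ and using (\ref{laplinv}), we get
\[
\partial_kg_{ij}=h_k(\kappa_{jk}-\kappa_{ji})g_{ik}-c_{ki}g_{ij}.
\]
Let $M(s)$ be the maximum of all $|g_{ij}(\xi)|$ over $|\xi|\le s$. Integration from $\PP_{ij}$ along a monotone path gives $M(s)\le C\int_0^sM$. Hence $M=0$.

Now $\partial_ic_{ji}=c_{ij}c_{ji}=\partial_jc_{ij}$. On each $(i,j)$ coordinate surface there is therefore a function $\lambda>0$ with $\partial_i\lambda=-c_{ij}\lambda$ and $\partial_j\lambda=-c_{ji}\lambda$. It satisfies $\partial_i\partial_j\lambda=0$ and $\partial_i\partial_j(\lambda\hat x)=0$. Integration over a parameter rectangle gives an affine dependence between the lifts of its corners. \BBox

\subsection{Discrete Rodrigues equations}

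On a two-dimensional grid, let $y,t$ be $\rz^N$-valued functions on the vertices. Let $H\ne0$ and $K$ be real functions on the edges of directions $1$ and $2$, respectively. We discretize $\partial_1x=h_1v_1$ and $\partial_2v_1=\kappa_{12}\partial_2x$ by
\begin{equation}\label{rod}
|t|=1,\qquad\delta_1y=H\mu_1t,\qquad\delta_2t=K\delta_2y,\qquad\mu_2t\cdot\delta_2y=0.
\end{equation}
The field $t$ corresponds to one vector of the frames, related by reflections, that are used in \cite{BMS,BH}. We shall not need the other vectors.

\begin{lem}\label{lem:rod}
Assume the first two equations in (\ref{rod}). Put $E=\delta_2t-K\delta_2y$, $\omega=\mu_2t\cdot\delta_2y$ and $\hat E=(E,\,2\mu_2y\cdot E+2\omega)$. Then
\begin{equation}\label{ident}
\delta_2(H^{-1}\delta_1\hat y)=\mu_1(K\delta_2\hat y)+\mu_1\hat E.
\end{equation}
If all of (\ref{rod}) holds and $\Delta=\tau_2H^{-1}-\frac12\eps_1\tau_1K\ne0$, then $y$ is a discrete orthogonal system, and
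\begin{equation}\label{coef}
\delta_1\delta_2\hat y=C_{21}\delta_1\hat y+C_{12}\delta_2\hat y,\qquad
C_{21}=-\frac{\delta_2H^{-1}}{\Delta},\quad C_{12}=\frac{\mu_1K}{\Delta}.
\end{equation}
\end{lem}
{\bf Proof.} Put $\hat t=(t,2y\cdot t)$. Since $\delta_1y\cdot\delta_1t=\frac12H\delta_1|t|^2=0$, the rules (\ref{leibniz}) give $\delta_1\hat y=H\mu_1\hat t$ and $\delta_2\hat t=K\delta_2\hat y+\hat E$. Now (\ref{ident}) is the identity $\delta_2\mu_1\hat t=\mu_1\delta_2\hat t$. For $\hat E=0$ it reads
\[
(\delta_2H^{-1})\,\delta_1\hat y+(\tau_2H^{-1})\,\delta_1\delta_2\hat y
=(\mu_1K)\,\delta_2\hat y+\tfrac12\eps_1(\tau_1K)\,\delta_1\delta_2\hat y,
\]
which is (\ref{coef}). \BBox

\begin{dfn}
An {\em approximate framing} of $x|_G$ consists of unit vectors $\tilde t_i$ on the vertices, functions $\tilde H_i$ on the $i$-edges, and functions $\tilde K_{ij}$ on the $j$-edges $(i<j)$, with the following properties. All of them are $\OH(1)$, the $\tilde H_i$ are bounded away from zero, and the quantities
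\begin{equation}\label{resid}
\delta_ix-\tilde H_i\mu_i\tilde t_i,\qquad
\delta_j\tilde t_i-\tilde K_{ij}\delta_jx,\qquad
\mu_j\tilde t_i\cdot\delta_jx,\qquad
\tilde t_i\cdot\tilde t_j
\end{equation}
are $\OH(\rho)$.
\end{dfn}

\begin{lem}\label{lem:framing}
An approximate framing exists in setting (A), and in setting (U) whenever $q\le p$.
\end{lem}
{\bf Proof.} In setting (A), and in (U) with $q=2$, take $\tilde t_i=v_i$. Let $\tilde H_i,\tilde K_{ij}$ be the values of $h_i,\kappa_{ij}$ at the midpoints of the edges. The last quantity in (\ref{resid}) vanishes. By Taylor expansion about the midpoint, each of the others is the square of the step times a smooth function of the midpoint and the step. So they are $\OH(\eps^2)$.

For general $q$ we work with formal power series in $\eps$ with coefficients smooth on $B$. We use the centred operators $\delta_i=\frac2\eps\sinh(\frac\eps2\partial_i)$ and $\mu_i=\cosh(\frac\eps2\partial_i)$. The rules (\ref{leibniz}), and hence (\ref{ident}), remain valid.

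There are unique series $t_i=v_i+\cdots$ and $H_i=h_i+\cdots$ with $|t_i|^2=1$ and $\delta_ix=H_i\mu_it_i$. Indeed, at order $\eps^k$ these equations prescribe $v_i\cdot t_i^{(k)}$ and $H_i^{(k)}v_i+h_it_i^{(k)}$ in terms of lower coefficients.

Fix a pair $i<j$, say $(1,2)$, and put $t=t_1$, $H=H_1$. Define the series $K=K_{12}$ by requiring $E\cdot\delta_2x=0$, in the notation of Lemma \ref{lem:rod} with $y=x$. Expand (\ref{ident}) by (\ref{leibniz}) and take the component orthogonal to $\mu_2\delta_1\hat x,\mu_1\delta_2\hat x$. We find that this component of $\mu_1\hat E$ equals
\[
\Big(\mu_2H^{-1}-\frac{\eps^2}4\delta_1K\Big)R_{12},
\]
which is divisible by $\eps^q$.

Suppose that the lowest non-zero coefficient $(E^{(k)},\omega^{(k)})$ of $(E,\omega)$ has order $k<q$. Then $(E^{(k)},2x\cdot E^{(k)}+2\omega^{(k)})$ lies in the span of $\partial_1\hat x,\partial_2\hat x$. Hence $\omega^{(k)}=0$ and $E^{(k)}\in{\rm span}(v_1,v_2)$. The choice of $K$ gives $E^{(k)}\cdot v_2=0$. From
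\[
0=\mu_2t\cdot\delta_2t=K\omega+\mu_2t\cdot E
\]
we get $E^{(k)}\cdot v_1=0$. So $E^{(k)}=0$, a contradiction. Thus $E$ and $\omega$ are divisible by $\eps^q$. So is $t_1\cdot t_2$, because $\mu_2$ is invertible and
\[
\mu_2(t_1\cdot t_2)=\frac{\omega}{H_2}+\frac{\eps^2}4\,E\cdot\delta_2t_2 .
\]
Truncate all series after $\eps^q$, normalize the $t_i$, and evaluate at the vertices and midpoints. By Taylor's formula this is an approximate framing. \BBox

\section{Goursat problems and approximation for orthogonal systems}\label{sect:upper}

Together with Lemma \ref{lem:framing}, the following proposition proves part 1 of Theorems \ref{thm:main}, \ref{thm:uniform} and \ref{thm:grids}.

\begin{prp}
Given an approximate framing, there is for small $\eps$ a discrete orthogonal system $y=x+\OH(\rho)$ on $G$. Its construction uses only $x(0)$, the functions $\tilde t_j,\tilde H_j$ on the $j$-th axis, and the functions $\tilde K_{ij}$ on $\PP_{ij}$.
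\end{prp}
{\bf Proof.} {\em Step 1: the axes.} Choose orthonormal vectors $t_j(0)=\tilde t_j(0)+O(\rho)$, and orthogonal matrices $Q_j={\bf 1}+O(\rho)$ with $Q_j\tilde t_j(0)=t_j(0)$. On the $j$-th axis put
\[
t_j=Q_j\tilde t_j,\qquad H_j=\tilde H_j,\qquad w_j=H_j\mu_jt_j=\delta_jx+\OH(\rho).
\]
For $i<j$, extend $t_i(0)$ along this axis by
\begin{equation}\label{axis}
\delta_jt_i=K_{ij}w_j,\qquad
K_{ij}=-\frac{\mu_jt_i\cdot\delta_jt_j}{H_j|\mu_jt_j|^2}.
\end{equation}
Since $\delta_j(\tilde t_i\cdot\tilde t_j)=\OH(\rho)$, the pair $\tilde t_i,\tilde K_{ij}$ satisfies (\ref{axis}) up to $\OH(\rho)$. Lemma \ref{lem:stab} gives $t_i=\tilde t_i+\OH(\rho)$, and so $K_{ij}=\tilde K_{ij}+\OH(\rho)$ on the axis.

Equation (\ref{axis}) implies $\delta_j(t_i\cdot t_j)=0$, hence $t_i\cdot t_j=0$. Apply $\mu_j$ to this, and note that $\delta_jt_i\cdot\delta_jt_j=0$ because $|t_j|=1$. The result is
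\begin{equation}\label{axisorth}
\mu_jt_i\cdot w_j=0\qquad\mbox{on the $j$-th axis}.
\end{equation}

{\em Step 2: the coordinate planes.} Fix $i<j$, say $(1,2)$. On $\PP_{12}$ put
\[
K(\xi_1,\xi_2)=\tilde K_{12}(\xi_1,\xi_2)+(K_{12}-\tilde K_{12})(0,\xi_2),
\]
so that $K=\tilde K_{12}+\OH(\rho)$. The unknowns are $y,t$ on the vertices, $a,H$ on the $1$-edges, and $w$ on the $2$-edges. On the edges we require
\[
\delta_1t=a,\qquad\delta_2t=Kw,\qquad\delta_1y=H\mu_1t,\qquad\delta_2y=w,
\]
and on the faces
\begin{equation}\label{face}
\delta_2a=\delta_1(Kw),\qquad\delta_1w=\delta_2(H\mu_1t),\qquad\delta_1(w\cdot\mu_2t)=0.
\end{equation}
Here $\mu_1t$ stands for $t+\frac12\eps_1a$, and $\mu_2t$ for $t+\frac12\eps_2Kw$. After expansion by the product rule, (\ref{face}) is a polynomial system for $z=(\delta_2a,\delta_1w,\delta_2H)$. At zero steps it reads
\[
\delta_2a=(\delta_1K)w+K\delta_1w,\qquad
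\delta_1w=(\delta_2H)t+HKw,\qquad
t\cdot\delta_1w=-a\cdot w,
\]
and this determines $z$ uniquely if $t\ne0$. So we have a system of the form (\ref{hyp}). Its consistency conditions are the first two equations in (\ref{face}), so it is consistent. By (\ref{resid}), it is satisfied up to $\OH(\rho)$ by
\[
(y,t,a,H,w)=(x,\,\tilde t_1,\,\delta_1\tilde t_1,\,\tilde H_1,\,\delta_2x).
\]

As Goursat data take $y(0)=x(0)$ and $t(0)=t_1(0)$, together with $a=\delta_1t_1$, $H=H_1$ on the first axis and $w=w_2$ on the second. Lemma \ref{lem:stab} gives a solution on the whole plane, within $\OH(\rho)$ of the approximate one. On both axes $t$ coincides with the field $t_1$ of Step 1.

By (\ref{axisorth}) and the last equation in (\ref{face}), $w\cdot\mu_2t=0$ everywhere. Then $\delta_2|t|^2=2Kw\cdot\mu_2t=0$, so $|t|=1$ everywhere. Thus (\ref{rod}) holds, and all faces in $\PP_{12}$ are circular by Lemma \ref{lem:rod}. Their coefficients (\ref{coef}) satisfy
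\[
C_{12}=\tilde C_{12}+\OH(\rho),\qquad C_{21}=\tilde C_{21}+\OH(\rho),
\]
where $\tilde C_{12},\tilde C_{21}$ are defined on all $(1,2)$-faces of $G$ by inserting $\tilde H_1,\tilde K_{12}$ into (\ref{coef}). The nets in different planes agree on common axes, since $\delta_jy=w_j$ on the $j$-th axis.

{\em Step 3: the whole box.} We use the equations of discrete conjugate nets. For distinct $i,j,k$ they are
\begin{gather}
\delta_iy=w_i,\qquad\delta_iw_j=C_{ji}w_i+C_{ij}w_j,\label{q1}\\
\delta_iC_{kj}=(\tau_jC_{ik})C_{kj}+(\tau_jC_{ki})C_{ij}-(\tau_iC_{kj})C_{ij}.\label{q2}
\end{gather}
On each cube, (\ref{q2}) is a linear system for six difference quotients, with matrix ${\bf 1}+O(\eps)$. The resulting explicit system is consistent in every dimension. This is the theorem of Doliwa and Santini \cite{DS}; for the present form see \cite[Proposition 2]{BMS}. It is a rational identity on a single cell, and so holds for unequal steps as well.

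Put $\tilde w_i=\delta_ix$. By (\ref{resid}),
\[
\delta_j(\tilde H_i^{-1}\tilde w_i)=\mu_i(\tilde K_{ij}\tilde w_j)+\OH(\rho)\qquad(i<j).
\]
As in Lemma \ref{lem:rod}, it follows that $(x,\tilde w,\tilde C)$ satisfies (\ref{q1}) up to $\OH(\rho)$ on all faces of $G$. Insert this into $\delta_i(\delta_j\tilde w_k)=\delta_j(\delta_i\tilde w_k)$, using $\delta_i(Cw)=(\delta_iC)w+(\tau_iC)\delta_iw$. We obtain a linear combination of $\tilde w_i,\tilde w_j,\tilde w_k$ which is $\OH(\rho)$. Its coefficient of $\tilde w_j$ is the difference of the two sides of (\ref{q2}) for $\tilde C$. The three vectors are uniformly independent, so $\tilde C$ satisfies (\ref{q2}) up to $\OH(\rho)$.

Apply Lemma \ref{lem:stab} with the data $y(0)=x(0)$, the $w_j$ from Step 1, and the $C_{ij}$ from Step 2. We obtain a net $y=x+\OH(\rho)$ on $G$ with planar faces and bounded $C_{ij}$. By (\ref{q1}), it extends the nets of Step 2.

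{\em Step 4: circularity.} This is the Miquel argument of \cite{CDS}; we check that it does not degenerate. Consider a cube whose three lower faces are circular. Use affine coordinates in which $y,\tau_iy,\tau_jy,\tau_ky$ are the origin and the unit points. By (\ref{q1}), the eight vertices are within $O(\eps)$ of those of the unit cube.

Hence, as for the unit cube, the polynomials of degree at most two that vanish at the seven lower vertices form a three-dimensional space. It is spanned by the three products of the equations of opposite faces, and these vanish at the eighth vertex. The sphere through $y,\tau_iy,\tau_jy,\tau_ky$ contains the three circles, hence seven vertices, hence all eight. The upper faces are planar, and therefore circular.

Every face outside the coordinate planes is an upper face of some cube. Induction on $|\xi|$ completes the proof. \BBox

\section{Lower bounds}\label{sect:lower}

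\subsection{The averaged defect}

A perturbation of size $\eps^2$ can change second difference quotients by $O(1)$. So the circularity condition cannot simply be linearized. We average it against a test field, and show that the critical quadratic terms are difference quotients up to a small error.

Let $\nu:B\to\rz^{N+1}$ be smooth, compactly supported in the interior of $B$, and orthogonal to $\partial_1\hat x$ and $\partial_2\hat x$. Fix a layer of $G$, that is, the values of $\xi_3,\dots,\xi_m$, and put
\[
I=\sum\eps_1\eps_2\,\nu\cdot R_{12}.
\]
The sum is over the faces of the layer. Smooth functions are always evaluated at the centre of the face.

\begin{lem}\label{lem:avg}
Let $y$ be a discrete orthogonal system on $G$, and let $\eps$ be small.
\begin{itemize}
\item[a)] If $G$ has at most $n$ steps in each direction and $\eta=\|y-x\|_1\le n^{-2}$, then $|I|\le C\eta$.
\item[b)] If all steps are at least $\eps/\Lambda$ and $\eta=\|y-x\|_0\le\eps^2$, then $|I|\le C_\Lambda\eta$.
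\end{itemize}
The constants depend on $x$ and $\nu$, but not on $y$, the grid or the layer.
\end{lem}
{\bf Proof.} For smooth $\phi$ with compact support in the interior of $B$, summation by parts gives
\begin{equation}\label{parts}
\Big|\sum\eps_1\eps_2\,\phi\,Du\Big|\le C_\phi\sup|u|,\qquad
D=\delta_1,\ \delta_2\ \mbox{or}\ \delta_1\delta_2.
\end{equation}
Put $e=\hat y-\hat x$, so that $e=O(\eta)$. On a face write $s=\max(\eps_1,\eps_2)$, $R=R_{12}$ and
\[
X_1=\mu_2\delta_1\hat x,\quad X_2=\mu_1\delta_2\hat x,\quad
e_1=\mu_2\delta_1e,\quad e_2=\mu_1\delta_2e,\quad Z=\delta_1\delta_2e.
\]
We have $X_i=\partial_i\hat x+O(s^2)$ and $\delta_1\delta_2\hat x=A_1X_1+A_2X_2+R$. Here $A_1-c_{21}$, $A_2-c_{12}$ and $R$ are $O(s^2)$.

In both cases the $e_i$ are small, so the vectors $X_i+e_i$ are uniformly independent. The faces of $\hat y$ are planar. Hence $\delta_1\delta_2\hat y=\sum_iA_i'(X_i+e_i)$ with $A_i'=O(1+|Z|)$. Subtraction gives
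\begin{equation}\label{diff}
Z+R=\sum_i(A_i'-A_i)X_i+\sum_iA_i'e_i.
\end{equation}
Let $\nu'=\nu+O(s^2)$ be the component of $\nu$ orthogonal to $X_1,X_2$. Then $\nu'\cdot R=\nu\cdot R$, and therefore
\begin{equation}\label{normal}
\nu\cdot R=-\nu'\cdot Z+\sum_iA_i'\,\nu'\cdot e_i.
\end{equation}

a) Here $e_i=O(\eta)$ and $Z=O(\eta/s)$. So $\nu\cdot R=-\nu\cdot Z+O(\eta+\eta^2/s)$. Since $\sum\eps_1\eps_2/s\le r_1n$, the bound (\ref{parts}) yields $|I|\le C(\eta+n\eta^2)\le2C\eta$.

b) Here $e_i=O(\eta/\eps)=O(\eps)$ and $Z=O(\eta/\eps^2)=O(1)$. From (\ref{normal}) we first obtain
\begin{equation}\label{smallZ}
\nu\cdot Z=O(\eps).
\end{equation}
Let $\alpha_1,\alpha_2$ be the basis of ${\rm span}(\partial_1\hat x,\partial_2\hat x)$ dual to $\partial_1\hat x,\partial_2\hat x$. The basis of ${\rm span}(X_1,X_2)$ dual to $X_1,X_2$ differs from it by $O(\eps^2)$. Multiplying (\ref{diff}) by the latter basis, we get $A_i'=A_i+\alpha_i\cdot Z+O(\eps)$. Thus (\ref{normal}) becomes
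\[
\nu\cdot R=-\nu\cdot Z+c_{21}\,\nu\cdot e_1+c_{12}\,\nu\cdot e_2
+\sum_i(\alpha_i\cdot Z)(\nu\cdot e_i)+O(\eta).
\]
The first three terms contribute $O(\eta)$ to $I$, by (\ref{parts}).

For the quadratic terms, put $P=\delta_1e$. Then $\delta_2P=Z$ and $\mu_2P=e_1$, so (\ref{leibniz}) gives $\delta_2(PP^T)=Ze_1^T+e_1Z^T$. Hence
\[
(\alpha_1\cdot Z)(\nu\cdot e_1)=\alpha_1^T\,\delta_2(PP^T)\,\nu-(\alpha_1\cdot e_1)(\nu\cdot Z).
\]
The last term is $O(\eta)$ by (\ref{smallZ}). By (\ref{parts}), the first one contributes $O(\sup|P|^2)=O(\eta^2/\eps^2)=O(\eta)$. The term with $i=2$ is treated symmetrically. \BBox

\subsection{Optimality of the order}

{\bf Proof of Theorem \ref{thm:uniform}, part 2.} After renumbering, the coefficient $R^{(p)}$ of $\eps^p$ in $R_{12}(\xi,\eps,\eps)$ is non-zero at some interior point of $B$. Being the leading coefficient, it is orthogonal to $\partial_1\hat x,\partial_2\hat x$. Take $\nu=\phi R^{(p)}$, where $\phi\ge0$ is a cut-off function equal to $1$ near that point, and take a nearest layer. Then
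\[
I=\eps^p\sum\eps^2\phi\,|R^{(p)}|^2+O(\eps^{p+2})\ge c\,\eps^p.
\]
By Lemma \ref{lem:avg}b), either $\|y-x\|_0>\eps^2$ or $\|y-x\|_0\ge c'\eps^p$. Since $p\ge2$, the claim follows. \BBox

\noindent
{\bf Proof of Theorems \ref{thm:grids} and \ref{thm:main}, part 2.} If $g_{ij}=0$ on $\PP_{ij}$ for all $i\ne j$, then Lemma \ref{lem:exact} gives the first alternative. For $m=N$ the coordinate lines are then arcs of circles or lines, as noted after (\ref{laplinv}).

Otherwise, after renumbering, there is an open set $U$ in the interior of $B$ on which $g_{12}\ne0$ and the $(1,2)$ coordinate surfaces have no umbilics. We claim that, after shrinking $U$, there is a smooth field $\nu_0$ on $U$, orthogonal to $\partial_1\hat x,\partial_2\hat x$, with
\begin{equation}\label{pos}
\nu_0\cdot R_{12}(\xi,a,b)\ge a^2\qquad\mbox{for $\xi\in U$ and all small $a,b$}.
\end{equation}
This follows from Lemma \ref{lem:defect}. If $g_{21}\ne0$ somewhere in $U$, then $\Omega_{12},\Omega_{21}$ are independent near that point, and we choose $\nu_0$ with $\nu_0\cdot\Omega_{12}=\nu_0\cdot\Omega_{21}=2$. If $g_{21}=0$ on $U$, then $R_{12}$ is even in $a$ and vanishes at $a=0$. So $R_{12}=a^2(\Omega_{12}+O(a^2+b^2))$, and we choose $\nu_0$ with $\nu_0\cdot\Omega_{12}=2$.

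Put $\nu=\phi\nu_0$, where $\phi\ge0$ is supported in $U$ and equals $1$ on a cube of side $2d$. For small $\eps$ some layer meets this cube. In each of the directions $1$ and $2$, the steps of this layer that lie in the cube have total length at least $d$. By (\ref{pos}) and H\"older's inequality,
\[
I\ge\sum\eps_1^3\eps_2\,\phi\ge d^4n^{-2}.
\]
Lemma \ref{lem:avg}a) now gives $\|y-x\|_1\ge c\,n^{-2}$. If all steps are at least $\eps/\Lambda$, we may take $n\le\Lambda\max_ir_i/\eps$. Then Lemma \ref{lem:avg}b) gives $\|y-x\|_0\ge c_\Lambda\eps^2$. Theorem \ref{thm:main} is the case $m=N=3$, $G=B^\eps$. \BBox

\subsection{Examples}\label{sect:examples}

For $m=N=2$ all points are umbilic. Lemma \ref{lem:defect} shows that $p\ge4$ if and only if
\begin{equation}\label{planar}
h_1g_{12}+h_2g_{21}\equiv0.
\end{equation}

{\bf Elliptic coordinates.} For a conformal map, $h_1=h_2=h$ and $g_{12}=g_{21}=-\partial_1\partial_2h^{-1}$. The elliptic coordinates considered in \cite{BMS} have $h^2=\sinh^2\xi_1+\sin^2\xi_2$, so
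\[
\partial_1\partial_2h^{-1}=\tfrac34\,h^{-5}\sinh2\xi_1\sin2\xi_2\not\equiv0.
\]
The optimal error is therefore of order exactly $\eps^2$ on every box where $h\ne0$.

\medskip
{\bf A system of higher order.} Put $s=2+\xi_1+\sqrt2\,\xi_2$ and
\[
x=\Big(\xi_1+\frac1s,\ \ {\rm arcosh}\,s-\frac{\sqrt{s^2-1}}s\Big).
\]
This is an orthogonal system, with
\[
h_1=\frac{\sqrt{s^2-1}}s,\quad h_2=\frac{\sqrt2}s,\quad
\kappa_{21}=\frac1{s^2-1},\quad\kappa_{12}=-\frac1{\sqrt{s^2-1}}.
\]
Hence $h_2g_{21}=2(s^2-1)^{-3/2}=-h_1g_{12}$, and $p\ge4$ by (\ref{planar}).

If $p$ were infinite, then by analyticity the corners of every square $[0,L]^2$ would have concircular images. In a circular quadrilateral, the sums of the direction angles of the two pairs of opposite sides agree modulo $\pi$. But as $L\to\infty$, three sides deviate from the coordinate directions by $O(L^{-1}\log L)$, while the side $\xi_1=0$ deviates by an angle asymptotic to $1/(2\log L)$.

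So $4\le p<\infty$, and neither alternative of Theorem \ref{thm:grids} holds. The cylinder $(x,\xi_3)$ is a triply orthogonal system with the same $p$, so the assumption on umbilics is needed in Theorem \ref{thm:main} too.

\medskip
{\bf Grids with very short steps.} Let $m=2$, and let $G_1,G_2$ consist of the points $k\eps$ and $k\eps+\eps^3$. Assign the value $x(k\eps,l\eps)$ to all vertices of the cluster at $(k\eps,l\eps)$. Then, in each large face, move the upper right vertex to the nearest point of the circle through the other three.

Since $R_{12}=O(\eps^2)$, the distance of this vertex from the plane of the circle and its power with respect to the circle are both $O(\eps^4)$. The radius is of order $\eps$, so the vertex moves by $O(\eps^3)$. Every remaining face has two coinciding vertices and is trivially circular. We obtain a degenerate discrete orthogonal system with $\|y-x\|_0=O(\eps^3)$. Thus the bound on the ratio of the steps is needed in the last estimate of Theorem \ref{thm:grids}.

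\end{document}
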